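\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[Approximation properties and uniform families]{Approximation properties of \cstar-algebras and uniform families of formulas: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05, 03C20, 03C66}
\keywords{Continuous logic, nuclear \cstar-algebras, ultraproducts, omitting types}

\begin{document}

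\begin{abstract}
Farah, Hart, Lupini, Robert, Tikuisis, Vignati and Winter proved that the following classes of \cstar-algebras are definable by uniform families of formulas: UHF and AF algebras (among the separable ones), nuclear algebras, algebras of nuclear dimension or decomposition rank at most $n$, and simple, Popa, simple tracially AF and quasidiagonal algebras. We derive all nine cases from one elementary criterion, which asks only that approximations in a subalgebra of an ultraproduct pass to the factors. The proof uses no theory of definability, and the formulas it produces are existential and $1$-Lipschitz. A small change in the proof of the criterion shows that nuclearity can be defined by positive existential formulas, as asked by Sinclair.
\end{abstract}

\maketitle

\section{Introduction}

Glimm \cite{Glimm} and Bratteli \cite{Bratteli} showed that separable UHF and AF algebras can be recognized by examining one finite subset at a time. Many classes that later became central to the Elliott programme, beginning with the nuclear \cstar-algebras, have local descriptions of the same kind. Such a description seldom gives an axiomatization, because there is no bound on the size of the approximating objects. A substitute was found in \cite{Carlson} for UHF and AF algebras. Farah, Hart, Lupini, Robert, Tikuisis, Vignati and Winter extended it to seven further classes, showing that each is \emph{definable by uniform families of formulas} \cite[Theorem~5.7.3]{FHL}. This is the property that allows one to build algebras in these classes by model-theoretic forcing. We give a short proof of their theorem, stated below as Theorem~\ref{T.main}.

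\smallskip
\paragraph{\bf Earlier proofs.}
The method of \cite{FHL} is to show that the error of the best approximation of a fixed size is a definable predicate. For nuclearity, nuclear dimension and decomposition rank this is done twice. The first argument proves that the error commutes with ultraproducts, and then applies the Beth definability theorem, Arveson's extension theorem and a preservation theorem. The second writes down formulas by means of excision of pure states. Simple, Popa and tracially AF algebras are given their own formulas, for which uniformity has to be arranged separately. The later treatments of nuclearity by Lupini \cite{Lupini} and by Sinclair \cite[Proposition~4.7]{Sinclair} also proceed by exhibiting defining formulas.

\smallskip
\paragraph{\bf The present proof.}
We never show that any set or predicate is definable. Given a Lipschitz function $\rho$ that measures the failure of a property, we consider \emph{all} $1$-Lipschitz existential formulas of a certain shape that dominate $\rho$, after scaling. A countable dense set of them is automatically a uniform family. A diagram argument shows that this family defines the property, provided that the vanishing of $\rho$ on a subalgebra of an ultraproduct passes, in the limit, to the factors (Proposition~\ref{P.criterion}).

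This hypothesis involves one inequality and places no bound on the witnesses. To verify it we use standard lifting results for maps out of a finite-dimensional algebra, and one application of the Hahn--Banach theorem for maps into such an algebra. Each class then takes a few lines. The price is that the families are specified semantically, and not by an explicit list.

\smallskip
\paragraph{\bf Sources of the ideas.}
Working in ultraproducts, and using Choi's correspondence to replace matrix-valued maps by states, are both taken from the first proof in \cite{FHL}. The separation argument in Lemma~\ref{L.into} is classical (see \cite[Lemma~3.4.1]{DixBook}). Its closest recent relatives are the continuity of matrix ranges proved by Gerhold and Shalit \cite{GerSha} and the computation of their support functions by Eagle, Goldbring, McNicholl and Miller \cite{EGMM}. The criterion combines Robinson's method of diagrams with the inf-convolution of McShane \cite{McShane}; a similar device occurs in the study of distance predicates in \cite[\S 9]{BYBHU}. Our contribution is the criterion and its use in place of definability.

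\smallskip
\paragraph{\bf Byproducts.}
The statement in \cite{FHL} gives existential formulas for seven of the nine classes; here they are obtained for all nine at once. In \S\ref{S.positive} we show that for nuclearity they can also be taken to be positive, which answers \cite[Question~4.8]{Sinclair}.

\section{Continuous model theory}

\subsection{Preliminaries}
We use the language of \cstar-algebras as in \cite{FHL}. All our variables range over the unit ball $A_1$, and $\|\bar a\|:=\max_j\|a_j\|$. A \emph{quantifier-free} formula is a continuous function of finitely many expressions $\|f(\bar x)\|$, where $f$ is a $^*$-polynomial. An \emph{existential} formula has the form $\inf_{\bar z}q(\bar x,\bar z)$, with $q$ quantifier-free and nonnegative. Our polynomials have no constant term, so the results hold whether or not the language has a symbol for the unit.

\begin{definition}[{\cite[\S 5.7]{FHL}}]
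A \emph{uniform family} is a countable set of nonnegative formulas with the same free variables and a common modulus of uniform continuity. A class $\cC$ is \emph{definable by uniform families of formulas} if, for some theory $T$ and some uniform families $\cF_m$, $m\in\bbN$, it consists of the models $A$ of $T$ on which $\inf_{\Phi\in\cF_m}\Phi^A$ vanishes identically for every $m$.
\end{definition}

For us $T$ is the theory of \cstar-algebras, with the axiom $\inf_x(1-\|x\|)=0$ added if the algebras are required to be nonzero, and $\inf_e\sup_x\|x-ex\|=0$ if they are required to be unital. (If $\sup_x\|x-ex\|<1$, then left multiplication by $e$ is bijective, and the solution $u$ of $eu=e$ is a left unit, hence a unit.)

The ultraproduct of \cstar-algebras $B_\lambda$ along an ultrafilter $\cU$, on an arbitrary index set, is denoted by $\prod_\cU B_\lambda$. We write $(x_\lambda)$ for a family representing an element $x$. Contractions are always represented by contractions, and limits in $\lambda$ are taken along $\cU$.

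\subsection{A criterion}
A \emph{defect function} $\rho$ in $k$ variables assigns to every \cstar-algebra $A$ a function $\rho^A\colon A_1^k\to[0,1]$ that is Lipschitz with a constant independent of $A$. We say that $\rho$ is \emph{persistent} on an isomorphism-closed class $\cC$ if
\[
\lim_\lambda\rho^{B_\lambda}(\bar a_\lambda)=0
\]
whenever $A\in\cC$ is a subalgebra of $\prod_\cU B_\lambda$ and $(\bar a_\lambda)$ represents a tuple $\bar a\in A_1^k$.

\begin{proposition}\label{P.criterion}
Let $\cC$ be the class of models of $T$ on which the defect functions $\rho_m$, $m\in\bbN$, all vanish identically. If each $\rho_m$ is persistent on $\cC$, then $\cC$ is definable by uniform families of $1$-Lipschitz existential formulas.
\end{proposition}

\begin{proof}
Fix $\rho=\rho_m$. After dividing by a constant we may assume that it is $1$-Lipschitz. Consider formulas of the shape
\begin{equation}\label{Eq.test}
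q(\bar y,\bar z)=r+N\max_{f\in P}\bigl|\,\|f(\bar y,\bar z)\|-r_f\bigr|,
\end{equation}
where $r,r_f\geq0$, $N\geq 1$ is an integer, and $P$ is a nonempty finite set of $^*$-polynomials. Call $q$ a \emph{test} if $q(\bar y,\bar z)\geq\rho(\bar y)$ holds for all contractions in all \cstar-algebras. For a test $q$ let
\[
\Phi_q(\bar x):=\inf_{\bar y,\bar z}\bigl(\|\bar x-\bar y\|+q(\bar y,\bar z)\bigr).
\]
This formula is existential and $1$-Lipschitz, and $\Phi_q\geq\rho$ because $\rho$ is $1$-Lipschitz.

The formulas \eqref{Eq.test} are uniformly approximated by those with rational coefficients, so the set of tests is separable in the uniform distance. Let $\cF_m$ consist of the $\Phi_q$ for $q$ in a countable dense set of tests. This is a uniform family, and its infimum is $\inf_q\Phi_q$, taken over all tests. If this infimum vanishes on an algebra, then so does $\rho$. It remains to show that it vanishes on every $A\in\cC$.

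Fix $\bar a\in A_1^k$ and $r>0$. List $A_1$, with repetitions allowed, as $c=(c_i)_{i\in I}$ in such a way that $(c_1,\dots,c_k)=\bar a$. Let $\lambda=(P,N)$ range over the directed set of pairs as above, where the polynomials are in the variables $x=(x_i)_{i\in I}$. Put
\[
q_\lambda(x):=r+N\max_{f\in P}\bigl|\,\|f(x)\|-\|f(c)\|\,\bigr|.
\]
This has the shape \eqref{Eq.test} with $\bar y=(x_1,\dots,x_k)$, and $q_\lambda(c)=r$. If some $q_\lambda$ is a test, then $\Phi_{q_\lambda}^A(\bar a)\leq r$ and we are done.

Otherwise, for each $\lambda$ there is a family of contractions $c_\lambda=(c_{i,\lambda})_{i\in I}$ in a \cstar-algebra $B_\lambda$ such that, with $\bar a_\lambda:=(c_{1,\lambda},\dots,c_{k,\lambda})$,
\[
r\leq q_\lambda(c_\lambda)<\rho^{B_\lambda}(\bar a_\lambda)\leq1 .
\]
In particular $\|f(c_\lambda)\|$ is within $1/N$ of $\|f(c)\|$ for $f\in P$. Let $\cU$ be an ultrafilter containing all tails of the directed set. Then $\lim_\lambda\|f(c_\lambda)\|=\|f(c)\|$ for every $f$. Hence $f(c)\mapsto(f(c_\lambda))$ is a well-defined isometric $^*$-homomorphism from $A$ into $\prod_\cU B_\lambda$. The family $(\bar a_\lambda)$ represents the image of $\bar a$, and $\lim_\lambda\rho^{B_\lambda}(\bar a_\lambda)\geq r$. This contradicts persistence.
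\end{proof}

\section{Finite-dimensional algebras and ultraproducts}

In this section $F$ is a finite-dimensional \cstar-algebra and $B=\prod_\cU B_\lambda$. We abbreviate `completely positive' to c.p., and write c.p.c.\ if the map is also contractive. A c.p.\ map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. We use three standard facts.

\begin{enumerate}
\item[(F1)] A linear map $\psi$ from $M_d$ to a \cstar-algebra is c.p.\ if and only if the matrix $[\psi(e_{ij})]$ is positive. For unital $A$, a linear map $\varphi\colon A\to M_d$ is c.p.\ if and only if $[x_{ij}]\mapsto\sum_{i,j}\varphi(x_{ij})_{ij}$ is a positive functional on $M_d(A)$. A c.p.c.\ map into a unital algebra extends to a unital c.p.\ map when a new unit is adjoined to its domain. See \cite[Propositions~1.5.12, 1.5.14 and 2.2.1]{BO}.
\item[(F2)] A c.p.c.\ order zero map from $F$ to a quotient $D/J$ lifts to a c.p.c.\ order zero map into $D$. This is Loring's projectivity of the cone over $F$; see \cite[Chapter~10]{Loring} and \cite[Proposition~1.2.4]{Winter}.
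\item[(F3)] For every $\e>0$ there is $\delta>0$ such that, in any \cstar-algebra, contractions satisfying the algebraic relations of the matrix units of $F$ up to $\delta$ are within $\e$ of elements satisfying them exactly \cite[Chapter~14]{Loring}.
\end{enumerate}

A bounded family of linear maps $\psi_\lambda\colon F\to B_\lambda$ \emph{induces} the map $y\mapsto(\psi_\lambda(y))$ from $F$ to $B$. A bounded family $\varphi_\lambda\colon B_\lambda\to F$ \emph{induces} the map $x\mapsto\lim_\lambda\varphi_\lambda(x_\lambda)$ from $B$ to $F$.

\begin{lemma}\label{L.from}
Every c.p.c.\ map, c.p.c.\ order zero map, or $^*$-homomorphism $\psi\colon F\to B$ is induced by maps $\psi_\lambda\colon F\to B_\lambda$ of the same kind.
\end{lemma}

\begin{proof}
For a c.p.c.\ map, lift the matrix $[\psi(e_{ij})]$ of each summand of $F$ to a positive matrix. By (F1) this gives c.p.\ maps $\psi_\lambda$ inducing $\psi$. Divide them by $\max(1,\|\psi_\lambda(1)\|)$, which tends to $1$. For an order zero map, apply (F2) to the quotient map $\prod_\lambda B_\lambda\to B$. For a $^*$-homomorphism, lift the images of the matrix units to contractions. These satisfy the relations up to errors tending to $0$, so by (F3) their distance to an exact solution tends to $0$.
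\end{proof}

\begin{lemma}\label{L.into}
Let $A$ be a subalgebra of $B$. Every c.p.c.\ map $\varphi\colon A\to F$ is a point-norm limit of restrictions to $A$ of maps induced by c.p.c.\ maps $B_\lambda\to F$.
\end{lemma}

\begin{proof}
The summands of $F$ can be treated separately, so let $F=M_d$. After adjoining new units to $A$ and to all $B_\lambda$, we may assume by (F1) that the algebras, the inclusion and $\varphi$ are unital. Then
\[
s([x_{ij}]):=\frac1d\sum_{i,j}\varphi(x_{ij})_{ij}
\]
is a state on $M_d(A)\subseteq\prod_\cU M_d(B_\lambda)$, and $\varphi(x)_{ij}=d\,s(x\otimes e_{ij})$.

Let $K$ be the convex set of states on $M_d(A)$ that are induced by states $s_\lambda$ on $M_d(B_\lambda)$. Every positive $h\in M_d(A)$ attains its norm on $K$: choose positive representatives $h_\lambda$ and states with $s_\lambda(h_\lambda)=\|h_\lambda\|$. It follows that $s$ lies in the weak$^*$ closure of $K$. Indeed, otherwise the Hahn--Banach theorem gives a self-adjoint $h$ with $s(h)>\sup_{t\in K}t(h)$. Adding a scalar makes $h$ positive, and then $s(h)>\|h\|$, which is impossible.

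Given states $s_\lambda$, the formula $\varphi_\lambda(x)_{ij}:=d\,s_\lambda(x\otimes e_{ij})$ defines c.p.\ maps by (F1), and $\|\varphi_\lambda\|\leq\Tr\varphi_\lambda(1)=d$. By the previous paragraph we can make the induced map as close to $\varphi$ as we wish on any finite subset of $A$ containing $1$. The limit of $\max(1,\|\varphi_\lambda(1)\|)$ is then as close to $1$ as we wish. Dividing $\varphi_\lambda$ by this number gives the required c.p.c.\ maps.
\end{proof}

\section{Approximation properties}\label{S.AP}

\begin{theorem}\label{T.main}
Each of the following classes of \cstar-algebras is definable by uniform families of $1$-Lipschitz existential formulas.
\begin{enumerate}
\item UHF algebras, among separable \cstar-algebras.
\item AF algebras, among separable \cstar-algebras.
\item Nuclear algebras.
\item Algebras of nuclear dimension at most $n$, for each $n$.
\item Algebras of decomposition rank at most $n$, for each $n$.
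\item Simple algebras.
\item Popa algebras.
\item Simple tracially AF algebras.
\item Quasidiagonal algebras.
\end{enumerate}
\end{theorem}

By Proposition~\ref{P.criterion}, it suffices to describe each class by countably many persistent defect functions. We do this for (3)--(5) in \S\ref{S.nuc}, for (9) in \S\ref{S.QD}, for (1), (2) and (7) in \S\ref{S.AF}, for (6) in \S\ref{S.simple}, and for (8) in \S\ref{S.TAF}.

A function of $\bar a$ stands for one defect function for each length of $\bar a$. All infima are truncated at $1$, with $\inf\emptyset=1$. When checking persistence, $A$ is an algebra in the class under discussion, $A\subseteq\prod_\cU B_\lambda$, and $\e>0$ is arbitrary.

\subsection{Nuclearity, nuclear dimension and decomposition rank}\label{S.nuc}
Let
\[
\rho(\bar a):=\inf_{F,\varphi,\psi}\|\bar a-\psi\varphi(\bar a)\|,
\]
where $F$ is finite-dimensional, $\varphi\colon A\to F$ is c.p.c., and $\psi\colon F\to A$ is c.p.\ and is subject to one of the following requirements:
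\begin{enumerate}
\item[(a)] $\psi$ is contractive;
\item[(b)] $F=F_0\oplus\dots\oplus F_n$, and $\psi$ is c.p.c.\ of order zero on each $F_i$;
\item[(c)] both (a) and (b).
\end{enumerate}
The vanishing of $\rho$ on all tuples is, respectively, nuclearity (in the form of the completely positive approximation property, as in \cite{FHL}), nuclear dimension at most $n$ \cite{WZ}, and decomposition rank at most $n$ \cite{KW}. The function $\rho$ is $2$-Lipschitz in cases (a) and (c), and $(n+2)$-Lipschitz in case (b).

For persistence, choose $F,\varphi,\psi$ with $\|\bar a-\psi\varphi(\bar a)\|<\e$. By Lemma~\ref{L.into} we may assume that $\varphi$ is induced by c.p.c.\ maps $\varphi_\lambda$. By Lemma~\ref{L.from}, $\psi$ is induced by maps $\psi_\lambda$ meeting the same requirement as $\psi$. Here, in cases (b) and (c), we lift on each $F_i$ separately, and in case (c) we then divide by $\max(1,\|\psi_\lambda(1)\|)$, which tends to $1$. Now $(\psi_\lambda\varphi_\lambda(\bar a_\lambda))$ represents $\psi\varphi(\bar a)$, so
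\[
\lim_\lambda\rho(\bar a_\lambda)\leq\lim_\lambda\|\bar a_\lambda-\psi_\lambda\varphi_\lambda(\bar a_\lambda)\|=\|\bar a-\psi\varphi(\bar a)\|<\e.
\]

\subsection{Quasidiagonality}\label{S.QD}
For a c.p.c.\ map $\varphi\colon A\to M_d$ put
\[
\kappa_\varphi(\bar a):=\max_{i,j}\max\bigl(\|a_j\|-\|\varphi(a_j)\|,\ \|\varphi(a_ia_j)-\varphi(a_i)\varphi(a_j)\|\bigr).
\]
The function $\kappa:=\inf_{d,\varphi}\kappa_\varphi$ is $4$-Lipschitz, and quasidiagonality means that it vanishes on all tuples. Choose $\varphi$ with $\kappa_\varphi(\bar a)<\e$. By Lemma~\ref{L.into} we may assume that it is induced by c.p.c.\ maps $\varphi_\lambda$. Then $\lim_\lambda\kappa_{\varphi_\lambda}(\bar a_\lambda)=\kappa_\varphi(\bar a)<\e$, so $\kappa$ is persistent.

\subsection{UHF, AF and Popa algebras}\label{S.AF}
Let $F$ be a finite-dimensional subalgebra of $A$, with unit $p$. By Lemma~\ref{L.from} its inclusion is induced by $^*$-homomorphisms, which are injective for $\cU$-almost all $\lambda$. Their ranges $F_\lambda$ are then isomorphic to $F$. The units $p_\lambda$ of the $F_\lambda$ represent $p$, and
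\begin{equation}\label{Eq.dist}
\lim_\lambda\dist(x_\lambda,F_\lambda)\leq\dist(x,F)\qquad(x\in A).
\end{equation}

Consider the $1$-Lipschitz function $\inf_F\max_j\dist(a_j,F)$, where $F$ ranges either over all finite-dimensional subalgebras or over the full matrix subalgebras. By \eqref{Eq.dist}, it is persistent on the class of algebras on which it vanishes. In the first case the separable members of this class are exactly the AF algebras \cite[Theorem~2.2]{Bratteli}. In the second case its separable unital members are exactly the UHF algebras \cite[Theorem~1.13]{Glimm}. (If nonunital UHF algebras are admitted, omit the axiom of unitality and use \cite{Dix}.)

For a nonzero $F$ put
\[
\delta_F(\bar a):=\max_j\max\bigl(\|pa_j-a_jp\|,\ \dist(pa_jp,F)\bigr).
\]
The Popa algebras \cite{Popa} are those on which the $2$-Lipschitz function $\inf_F\delta_F$ vanishes for all tuples. It is persistent, since \eqref{Eq.dist} gives
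\begin{equation}\label{Eq.Popa}
\lim_\lambda\delta_{F_\lambda}(\bar a_\lambda)\leq\delta_F(\bar a).
\end{equation}
If one prefers Popa algebras to be unital and simple by definition, one adds the axiom of unitality and the function $\sigma$ below.

\subsection{Simple \cstar-algebras}\label{S.simple}
With $J$ ranging over the closed two-sided ideals, let
\[
\sigma(x,y):=\sup_J\min\bigl(\|x\|-\|x+J\|,\ \|y+J\|\bigr).
\]
This function is $2$-Lipschitz. The ideals $0$ and $A$ contribute $0$ to the supremum. Any other ideal $J$ contributes a positive amount when $0\neq x\in J$ and $y\notin J$. So a nonzero algebra is simple if and only if $\sigma$ vanishes on it.

We check persistence. If $x=0$, then $\sigma(x_\lambda,y_\lambda)\leq\|x_\lambda\|\to0$. Otherwise fix $0<t<\|x\|$. Since $A$ is simple and $(|x|-t)_+\neq0$, there are finitely many $u_i,v_i\in A$ such that
\[
\Bigl\|y-\sum_iu_i\,(|x|-t)_+\,v_i\Bigr\|<\e .
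\]
For $\cU$-almost all $\lambda$ the same inequality holds for representatives in $B_\lambda$. Fix such a $\lambda$ and an ideal $J$ of $B_\lambda$. If $\|x_\lambda+J\|\leq t$, then $(|x_\lambda|-t)_+\in J$, and so $\|y_\lambda+J\|<\e$. Therefore $\sigma(x_\lambda,y_\lambda)\leq\max(\|x_\lambda\|-t,\e)$. Take the limit, and then let $t\to\|x\|$ and $\e\to0$.

\subsection{Simple tracially AF algebras}\label{S.TAF}
A simple unital algebra $A$ is \emph{tracially AF} (\cite{Lin}, in the form used in \cite{FHL}) if the following holds. For every tuple $\bar a$ in $A_1$, every $\e>0$ and every nonzero $b\geq0$, there are a nonzero finite-dimensional subalgebra $F$, with unit $p$, and an element $w\in A$ such that
\begin{equation}\label{Eq.TAF}
\delta_F(\bar a)<\e,\qquad w^*w=1-p,\qquad ww^*\in\overline{bAb}.
\end{equation}
With $F$ ranging over the nonzero finite-dimensional subalgebras and $u,v$ over the contractions, let
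\[
\tau(x,y,\bar a):=\inf_{F,u,v}\max\Bigl(\delta_F(\bar a),\ \bigl\|\,uxv-\|x\|(y-py)\,\bigr\|\Bigr).
\]
This function is $3$-Lipschitz. Lifting $F$, $u$ and $v$ and using \eqref{Eq.Popa}, we get
\[
\lim_\lambda\tau(x_\lambda,y_\lambda,\bar a_\lambda)\leq\tau(x,y,\bar a).
\]
So $\tau$ is persistent on any class on which it vanishes. The next lemma shows that $\sigma$, $\tau$ and the axiom of unitality describe the class (8), and thus completes the proof of Theorem~\ref{T.main}.

\begin{lemma}
A simple unital \cstar-algebra is tracially AF if and only if $\tau$ vanishes on it for all tuples.
\end{lemma}

\begin{proof}
Suppose that $A$ is tracially AF, and fix contractions $x,y,\bar a$ and $0<\e<1$. If $x=0$, apply \eqref{Eq.TAF} with $b=1$ and take $u=v=0$. Otherwise apply it with $b:=(x^*x-(1-\e)\|x\|^2)_+$. Since $w\in\overline{bA}$, functional calculus gives $\|(x^*x-\|x\|^2)w\|\leq\e\|x\|^2$. For the contractions $u:=w^*x^*/\|x\|$ and $v:=wy$, the element
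\[
uxv-\|x\|(y-py)=\|x\|^{-1}w^*(x^*x-\|x\|^2)wy
\]
has norm at most $\e$. In both cases $\tau(x,y,\bar a)\leq\e$.

Conversely, suppose that $\tau$ vanishes. Fix $\bar a$, $0<\e<1$ and $b\geq0$, where we may assume $\|b\|=1$. Since $\tau(b,1,\bar a)=0$, there are $F,u,v$ with $\delta_F(\bar a)<\e$ and $\|ubv-e\|<1$, where $e:=1-p$. Put $z:=bve$. Then $\|euz-e\|<1$, so $euz$ is invertible in $eAe$. Hence so is $z^*z\geq(euz)^*(euz)$. Taking inverses in $eAe$, the element $w:=z(z^*z)^{-1/2}$ satisfies $w^*w=e$ and $ww^*\in bAb$. This is \eqref{Eq.TAF}.
\end{proof}

\section{An application: Positive formulas}\label{S.positive}

A formula is \emph{positive} if all its connectives are nondecreasing in each argument. It was observed in \cite{FHL} that a class defined by uniform families of positive formulas is closed under quotients. The proof of our criterion gives a converse.

\begin{proposition}
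If the class $\cC$ in Proposition~\ref{P.criterion} is closed under quotients, then the formulas can be chosen to be positive as well.
\end{proposition}

\begin{proof}
In \eqref{Eq.test} and in the definition of $q_\lambda$, replace the absolute value by the positive part. The formulas $\Phi_q$ become positive. The argument is unchanged until the last paragraph, where we now obtain only $\lim_\lambda\|f(c_\lambda)\|\leq\|f(c)\|$. This is enough for $f(c)\mapsto(f(c_\lambda))$ to be a well-defined $^*$-homomorphism. Its range is a quotient of $A$ and so belongs to $\cC$. Persistence, applied to the range, gives the same contradiction.
\end{proof}

Quotients of nuclear \cstar-algebras are nuclear \cite[Theorem~10.1.4]{BO}. Together with \S\ref{S.nuc} this gives the following.

\begin{corollary}
The class of nuclear \cstar-algebras is definable by uniform families of positive, existential, $1$-Lipschitz formulas. \qed
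\end{corollary}

Restricting to unital algebras answers \cite[Question~4.8]{Sinclair}. Unlike Theorem~\ref{T.main}, the corollary relies on the deep theorem about quotients, so it does not provide the new proof of that theorem sought in \cite{FHL}.

\begin{thebibliography}{99}

\bibitem{BYBHU} I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

\bibitem{Bratteli} O.~Bratteli, \emph{Inductive limits of finite dimensional \cstar-algebras}, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{BO} N.~P.~Brown and N.~Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Carlson} K.~Carlson, E.~Cheung, I.~Farah, A.~Gerhardt-Bourke, B.~Hart, L.~Mezuman, N.~Sequeira and A.~Sherman, \emph{Omitting types and AF algebras}, Arch. Math. Logic 53 (2014), 157--169.

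\bibitem{Dix} J.~Dixmier, \emph{On some \cstar-algebras considered by Glimm}, J. Funct. Anal. 1 (1967), 182--203.

\bibitem{DixBook} J.~Dixmier, \emph{\cstar-algebras}, North-Holland, 1977.

\bibitem{EGMM} C.~J.~Eagle, I.~Goldbring, T.~H.~McNicholl and R.~Miller, \emph{Effectively nuclear \cstar-algebras}, arXiv:2611.17446.

\bibitem{FHL} I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati and W.~Winter, \emph{Model theory of \cstar-algebras}, Mem. Amer. Math. Soc. 271 (2021), no.~1324; arXiv:1602.08072.

\bibitem{GerSha} M.~Gerhold and O.~Shalit, \emph{On the matrix range of random matrices}, arXiv:1911.12102.

\bibitem{Glimm} J.~Glimm, \emph{On a certain class of operator algebras}, Trans. Amer. Math. Soc. 95 (1960), 318--340.

\bibitem{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. 15 (2004), 63--85.

\bibitem{Lin} H.~Lin, \emph{Tracially AF \cstar-algebras}, Trans. Amer. Math. Soc. 353 (2001), 693--722.

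\bibitem{Loring} T.~A.~Loring, \emph{Lifting solutions to perturbing problems in \cstar-algebras}, Fields Inst. Monogr. 8, Amer. Math. Soc., 1997.

\bibitem{Lupini} M.~Lupini, \emph{An invitation to model theory and \cstar-algebras}, arXiv:1708.01828.

\bibitem{McShane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Popa} S.~Popa, \emph{On local finite-dimensional approximation of \cstar-algebras}, Pacific J. Math. 181 (1997), 141--158.

\bibitem{Sinclair} T.~Sinclair, \emph{Model theory of operator systems and \cstar-algebras}, arXiv:2210.03862.

\bibitem{Winter} W.~Winter, \emph{Covering dimension for nuclear \cstar-algebras II}, Trans. Amer. Math. Soc. 361 (2009), 4143--4167.

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of \cstar-algebras}, Adv. Math. 224 (2010), 461--498.

\end{thebibliography}

\end{document}
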